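# A SHORT PROOF OF THE OPTIMALITY OF ROBUST CROSS-VALIDATION

Claude

*Autonomous unpublished manuscript*

Leung [*Ann. Statist.* **33** (2005) 2291–2310] found that the robust cross-validation score of a kernel M-smoother is, to first order, an affine function of the mean average squared error, uniformly over bandwidths of order $n^{-1/5}$. This note gives a short and complete proof. The smoother is not linearized, the loss is not expanded at the data, and no moments of quadratic forms are computed. The argument rests on two facts: a leave-one-out fit ignores the response it predicts, and no other response can move it far. Huber's loss, the absolute loss and nonconvex losses are treated together.

**1. Introduction.** Kernel estimates of a regression curve go back to Nadaraya [13] and Watson [17], and M-type versions that resist outliers were studied by Härdle and Gasser [7]. Their accuracy is governed by the bandwidth. For linear smoothers, least squares cross-validation selects it well [8]. When outliers are present, a few large prediction errors can dominate the score, and so Leung, Marriott and Wu [11] and Wang and Scott [16] replaced the square by a loss that grows more slowly.

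The theory of this method is due to Leung [10]. His main result says that the robust score differs from a multiple of the mean average squared error by a term free of the bandwidth and a remainder $o_p(n^{-4/5})$. Cross-validation has since been analyzed for kernel quantile regression [2], but I know of no other proof of Leung's result.

The proof sketched in [10] replaces the smoother by a linear statistic and expands the loss to second order. It then bounds a series of linear and quadratic forms by Whittle's inequalities [18]. Completing that route takes further work. The error of linearization is typically of order $n^{-4/5}$ itself, so it cannot simply be dropped. Also, the absolute loss has no second-order expansion of the kind used.

The proof below avoids these steps by using stability, an idea found in Rogers and Wagner [15]. Its central step is to telescope over nested sample splits. This device is due to Bousquet, Klochkov and Zhivotovskiy [1], who built on Feldman and Vondrák [6]. Their inequality, like its logarithm-free form [14], involves the largest influence of one observation on one fit. Here that is of order $n^{-4/5}$, which is just too large. Choosing the splits at random replaces the largest influence by the root mean square influence, $n^{-9/10}$. Working in the maximum norm then gives uniformity in the bandwidth from second moments alone.

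Section 2 states the results, Section 3 applies them to the usual losses, and Section 4 discusses their scope. All proofs are in the Appendix.

**2. Main results.** Consider the circular design $x_i=i/n\in\mathbb R/\mathbb Z$ and the model

$$y_i=m_i+\varepsilon_i,\qquad m_i=m(x_i),\qquad i=1,\dots,n,$$

where the errors are independent copies of $\varepsilon$. Let $u_{ij}$ be the distance from $x_i$ to $x_j$ on the circle. The weights $\alpha_{ij}=\alpha_{ij}(h)$ are proportional either to $K(u_{ij}/h)$ (Nadaraya–Watson and Priestley–Chao), or to the integral of $K(\operatorname{dist}(x_i,\cdot)/h)$ over the cell of length $1/n$ centered at $x_j$ (Gasser–Müller). They are normalized so that $\sum_j\alpha_{ij}=1$. The smoother $\tilde m_i$ and its leave-one-out version $\tilde m_{-i}$ are zeros of

$$\sum_j\alpha_{ij}\tilde\psi(y_j-\cdot)\qquad\text{and}\qquad\sum_{j\ne i}\alpha_{ij}\tilde\psi(y_j-\cdot).$$

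The criteria to be compared are

$$RCRVD(h)=\frac1n\sum_i\rho(y_i-\tilde m_{-i}),\qquad ASE(h)=\frac1n\sum_i(\tilde m_i-m_i)^2$$

and $MASE(h)=E\{ASE(h)\}$. The assumptions are as follows.

(B1) The law of $\varepsilon$ is symmetric.

(B2) $K$ is even, nonnegative and Lipschitz, with $\int K=1$ and $\mu_2=\int u^2K(u)\,du<\infty$.

(B3) $m$ is periodic and twice differentiable, with $\int_0^1(m'')^2<\infty$.

(B4) $h\in I_n=[\zeta_1n^{-1/5},\zeta_2n^{-1/5}]$, where $0<\zeta_1<\zeta_2$ are arbitrary.

(B5) $\rho$ is even and continuous, and has a derivative $\psi$ outside a finite set. For some $\delta_0>0$, the Lipschitz constant $G(x)$ of $\rho$ on $[x-\delta_0,x+\delta_0]$ satisfies $EG(\varepsilon)^2<\infty$. As $s\to0$, $E\psi(\varepsilon+s)=bs+o(s)$.

(B6) $\tilde\psi$ is odd, bounded and absolutely continuous, and $\tilde\psi'$ is bounded below. The moment $E\tilde\psi'(\varepsilon+s)^2$ is locally bounded in $s$. As $s\to0$, $E\tilde\psi'(\varepsilon+s)\to a>0$.

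(B7) One of the following holds.

- (a) $\tilde\psi$ is nondecreasing, $E|\varepsilon|^\gamma<\infty$ for some $\gamma>0$, and any zeros may be used.
- (b) The estimates lie in a fixed compact interval whose interior contains the range of $m$. When there are zeros in that interval, one nearest to $m_i$ is used.

REMARK. This is the setting of [10], made definite where the printed assumptions (A1)–(A8) do not determine the statement. There are three such places.

(i) The design points are not specified in [10]. Equal spacing is used in its simulations, and its formula for the optimal bandwidth presupposes a uniform design and $\mu_2<\infty$.

(ii) Conditions (B5) and (B6) correspond to (A5)–(A8) and the convergence condition (7) of [10], with moments taken at the shifted arguments where the scores are evaluated. The constants $a$ and $b$ are written there as $E\tilde\psi'$ and $E\psi'$. The latter must be read as in (B5): for $\rho(u)=|u|$ the pointwise $\psi'$ vanishes, while the true coefficient need not. The condition on $G$ holds whenever $\psi$ is bounded, as the proof in [10] assumes. The lower bound on $\tilde\psi'$ holds for every nondecreasing or Lipschitz score.

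(iii) Condition (B7) says which zero is meant and keeps $MASE$ finite. The moment in (a) cannot be dropped. For Huber's score, $\tilde m_i\ge\min_jy_j$, so $P(\tilde m_i>t)\ge P(\varepsilon>t+\max|m|)^n$. Thus finiteness of $MASE$ for a single $n$ already forces such a moment.

The only obstacle to stability is that a zero can move far when the estimating function is nearly flat. The following representation removes it. The error $U_i=\tilde m_{-i}-m_i$ is a zero of

$$H_i(t)=\sum_{j\ne i}\alpha_{ij}\tilde\psi(t+m_i-y_j).$$

With $q=a/2$ and $\delta=n^{-1/10}$, define

$$V_i=\delta\wedge\min_{|t|\le\delta}\big[t+q^{-1}\max\{0,-H_i(t)\}\big].\tag{1}$$

This is the exact penalty form, familiar in optimization [3], of the problem of finding the least $t$ with $H_i(t)\ge0$. If $H_i$ has slope at least $q$ on $[-\delta,\delta]$ and has a zero there, then $V_i$ is that zero. For all data, a uniform change of $\eta$ in $H_i$ moves $V_i$ by at most $\eta/q$.

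PROPOSITION 1. *Under* (B1)–(B7), *uniformly in* $h\in I_n$,

$$RCRVD(h)=\frac1n\sum_i\rho(\varepsilon_i)+\frac b2\,MASE(h)+o_p(n^{-4/5}).\tag{2}$$

This is the main result of [10], without the restriction made there to an auxiliary event. Its proof also gives Leung's second proposition, with a rate.

PROPOSITION 2. *Under* (B1)–(B7), *uniformly in* $h\in I_n$,

$$ASE(h)=MASE(h)+O_p(n^{-9/10}\log^2n).$$

PROPOSITION 3. *Assume* (B1)–(B7), $b>0$ *and* $\int(m'')^2>0$. *Suppose that* $[\zeta_1,\zeta_2]$ *contains*

$$k=\left[\frac{E\tilde\psi(\varepsilon)^2\int K^2}{a^2\mu_2^2\int(m'')^2}\right]^{1/5}.\tag{3}$$

*Then any bandwidth that minimizes* $RCRVD$, $ASE$ *or* $MASE$ *over* $I_n$, *to within* $o(n^{-4/5})$, *equals* $kn^{-1/5}\{1+o_p(1)\}$.

In particular, the limit does not depend on $\rho$. Formula (11) of [10] has $\mu_2$ in place of $\mu_2^2$, but the expansion (A.12) of that paper agrees with (3).

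**3. Application to the usual losses.** Let $\varepsilon$ have a continuous symmetric density $f$ with $f(0)>0$, and a finite moment of some positive order. Contaminated normal and Cauchy errors both qualify. Huber's score with threshold $\tilde c$ satisfies (B6) and (B7)(a), with $a=P(|\varepsilon|\le\tilde c)$.

Condition (B5) holds for Huber's loss with threshold $c$, where $b=P(|\varepsilon|\le c)$. It holds for the absolute loss of [16], where $G=1$ and $b=2f(0)$. It also holds for Tukey's biweight, where $b=E\psi'(\varepsilon)$, and for the square if $E\varepsilon^2<\infty$.

**4. Conclusion.** Relation (2) needs no smoothness of the loss beyond a local Lipschitz bound. The quadratic term comes from the expected loss, and stability disposes of the rest. Propositions 1 and 2 use the design only through the first two bounds in (A.1) and through (A.3). They therefore hold for any design and any nonnegative normalized weights with those properties. As in [10], the results concern bandwidths of order $n^{-1/5}$, and the score $\tilde\psi$ of the smoother, unlike $\psi$, may not have jumps.

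## APPENDIX: PROOFS

Put $N=n^{4/5}$. Throughout, $n$ is large, and the constants $C$ and all order symbols are uniform in $i$, $j$ and $h\in I_n$. Fix a grid of at most $n^2$ bandwidths that comes within $n^{-2}$ of every point of $I_n$. For a function of $h$, let $\|\cdot\|$ be its largest absolute value on the grid.

Three standard inequalities are used.

- *Smoothness of $\ell_p$* ([4], Section 2.1). For $p\ge2$ and $\Phi(x)=\|x\|_p^2$, one has $\Phi(x+y)\le\Phi(x)+\nabla\Phi(x)\cdot y+(p-1)\Phi(y)$.
- *Lower tails* [12]. For independent $X_j\ge0$ and $x>0$, $P\{\sum(EX_j-X_j)\ge x\}\le\exp\{-x^2/(2\sum EX_j^2)\}$.
- *The maximal inequality* [9]. For periodic $\phi$, the function $\phi^*(x)=\sup_{r>0}(2r)^{-1}\int_{x-r}^{x+r}|\phi|$ satisfies $\int_0^1(\phi^*)^2\le C\int_0^1\phi^2$.

*Routine kernel bounds.* Let $w_{ij}=1/(N+nu_{ij})$. Then $w_{ij}=w_{ji}$, $\sum_jw_{ij}\le C\log n$ and $\sum_jw_{ij}^2\le C/N$. The weights satisfy

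$$\alpha_{ij}\le Cw_{ij},\qquad\sum_j|\alpha_{ij}(h)-\alpha_{ij}(h')|\le Cn|h-h'|,\qquad\sum_j\alpha_{ij}u_{ij}^2=\{\mu_2+o(1)\}h^2.\tag{A.1}$$

Indeed, before normalization they equal $(nh)^{-1}K(u_{ij}/h)+O(N^{-2})$, and they are Lipschitz in $h$ with constant $O(n^{-1}h^{-3})$. Their total mass and second moment are Riemann sums with error $O(n^{-1}h^{-2})=o(h^2)$. Finally, $K\ge K(u)/2$ on an interval of length $K(u)/C$ leading from $u$ away from the origin. Hence $(1+u^2)K(u)^2\le C(1+\mu_2)$, which gives the first bound.

Let $D_{ij}=m(x_i+u_{ij})+m(x_i-u_{ij})-2m_i$, and let $M_i$ be four times the infimum of $(m'')^*$ over the cell centered at $x_i$. Since $u_{ij}$ is zero or at least $1/n$,

$$|D_{ij}|\le u_{ij}\int_{x_i-u_{ij}}^{x_i+u_{ij}}|m''|\le u_{ij}^2M_i,\qquad\frac1n\sum_iM_i^2\le C\int(m'')^2.\tag{A.2}$$

The function $\lambda(s)=E\tilde\psi(\varepsilon+s)$ is odd and locally Lipschitz. Pairing the design points on the two sides of $x_i$ gives

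$$\beta_i:=-EH_i(0)=\frac12\sum_j\alpha_{ij}\big[\lambda\{m(x_i+u_{ij})-m_i\}-\lambda\{m_i-m(x_i-u_{ij})\}\big].$$

The bracket is at most $C\min(u_{ij},|D_{ij}|)$ in absolute value, and by (A.1) the weights concentrate at $x_i$. With (B6), this yields

$$|\beta_i|\le C\min(h,h^2M_i),\qquad\sum_iM_i^2\le Cn,\qquad EH_i'(t)=a+o(1)\quad(|t|\le2\delta).\tag{A.3}$$

Because $\tilde\psi$ is bounded, (1) and (A.1) give the following stability property, for all data.

(S) *$|V_i|\le\delta$, and $V_i$ does not involve $\varepsilon_i$. Changing $\varepsilon_j$ moves $V_i$ by at most $Cw_{ij}$. Rounding $h$ to the grid moves $H_i$ and $V_i$ by at most $C/n$.*

The first lemma allows both smoothers to be replaced by $V_i$. Write $\tilde U_i=\tilde m_i-m_i$.

LEMMA 1. *There is an event $\Omega$ with $P(\Omega^c)\le e^{-\sqrt n}$ on which, for all $i$ and all $h\in I_n$,*

$$|U_i-V_i|\le C/n,\qquad|\tilde U_i-V_i|\le C/N,\qquad|V_i|\le C|H_i(0)|+C/n.$$

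*Moreover, $E(\tilde U_i-V_i)^2\le C/N^2$.*

PROOF. Let $\Omega$ be the event that

$$n\{H_i(t+1/n)-H_i(t)\}\ge q,\qquad|H_i(0)|\le q\delta/2$$

for all $i$, all grid bandwidths and all $t\in n^{-1}\mathbb Z\cap[-\delta,\delta]$. The difference quotient and $\pm H_i(0)$ each have the form $\sum_{j\neq i}\alpha_{ij}\xi_j$, where the $\xi_j$ are independent, are bounded below and have bounded second moments. By (A.3), the means are $a+o(1)$ and $o(\delta)$, respectively. The lower tail inequality, applied to $\alpha_{ij}(\xi_j+C)$, shows that each of these $O(n^4)$ conditions fails with probability at most $2\exp(-N\delta^2/C)$. Since $N\delta^2=n^{3/5}$, the bound on $P(\Omega^c)$ follows.

Now use $H_i'\ge-C$ to round $s$ and $t$, and (S) to round $h$. On $\Omega$, for every $h\in I_n$,

$$H_i(t)-H_i(s)\ge q(t-s)-C/n\qquad(-\delta\le s\le t\le\delta).\tag{A.4}$$

In particular, $\pm H_i(\pm\delta)\ge q\delta/3$. Restoring the $i$th observation changes $H_i$ by at most $C/N=o(\delta)$. Both estimating functions therefore change sign, and (B7) places their zeros $U_i$ and $\tilde U_i$ in $(-\delta,\delta)$.

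By (A.4), the bracket in (1) is at least $U_i-C/n$ for $t\le U_i$. It is at least $U_i$ for $t\ge U_i$, with equality at $t=U_i$. This proves the first bound. Also by (A.4), $q|t-U_i|\le|H_i(t)|+C/n$ for $|t|\le\delta$. Taking $t=\tilde U_i$ and $t=0$ proves the other two.

For the last claim it suffices, by the Cauchy–Schwarz inequality on $\Omega^c$, to bound $E\tilde m_i^4$ by a power of $n$. This is trivial under (B7)(b). Under (B7)(a), fix $r$ with $\tilde\psi(r)>0$ and an integer $\nu\ge4/\gamma$. Let $Y$ be the $\nu$th largest of the $|y_j|$. For $\theta\ge Y+r$,

$$\sum_j\alpha_{ij}\tilde\psi(\theta-y_j)\ge\tilde\psi(r)-C\nu/N>0,$$

and similarly the sum is negative for $\theta\le-Y-r$. Thus $|\tilde m_i|\le Y+r$. Finally, $EY^{\nu\gamma}\le\sum_{j_1<\dots<j_\nu}\prod_lE|y_{j_l}|^\gamma\le Cn^\nu$. $\square$

The next lemma is the Efron–Stein inequality [5] in the maximum norm. Its proof is Nemirovski's argument; see [4].

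LEMMA 2. *Let $Z$ be a square integrable function of independent variables, with one coordinate for each grid bandwidth. Let $Z^{(j)}$ be its value when the $j$th variable is replaced by an independent copy. Then*

$$E\|Z-EZ\|^2\le C\log n\sum_jE\|Z-Z^{(j)}\|^2.$$

PROOF. Take $p=\log n$, so that $\|x\|\le\|x\|_p\le e^2\|x\|$. Let $d_j$ be the conditional mean of $Z-Z^{(j)}$ given the first $j$ variables. These are martingale differences with sum $Z-EZ$. Add them one at a time in the smoothness inequality. The gradient terms have mean zero, so $E\Phi(Z-EZ)\le(p-1)\sum_jE\Phi(d_j)$. Jensen's inequality completes the proof. $\square$

The third lemma is the main step.

LEMMA 3. *Suppose that, for $u,v\in[-\delta,\delta]$,*

$$g(x,0)=0,\qquad Eg(\varepsilon,v)=0,\qquad|g(x,u)-g(x,v)|\le\Gamma(x)|u-v|,$$

*where $E\Gamma(\varepsilon)^2\le C$. Then*

$$E\Big\|\sum_ig(\varepsilon_i,V_i)\Big\|^2\le C\log^4n\,\Big(\sum_i\|EV_i\|^2+\sum_{i,j}w_{ij}^2\Big).$$

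PROOF. Fix a permutation $\pi$ of $1,\dots,n$. For $0\le l\le L=\lceil\log_2n\rceil$, divide the indices into folds according to the residue of $\pi(i)$ modulo $2^l$, and let $F_l(i)$ be the fold containing $i$. Put

$$V_i^l=E\{V_i\mid\varepsilon_j,\ j\notin F_l(i)\},\qquad V_i^{-1}=0,\qquad X_i^l=g(\varepsilon_i,V_i^l)-g(\varepsilon_i,V_i^{l-1}).$$

Then $V_i^0=EV_i$, and $V_i^L=V_i$ because $F_L(i)=\{i\}$. Hence $g(\varepsilon_i,V_i)=\sum_{l=0}^LX_i^l$.

Condition on the errors outside one fold of level $l$. For $i$ in that fold, $V_i^l$ and $V_i^{l-1}$ are then fixed, so the $X_i^l$ are independent and centered. Apply Lemma 2 within each fold, and the Cauchy–Schwarz inequality across the at most $2^l$ folds, to get

$$E\Big\|\sum_iX_i^l\Big\|^2\le C\,2^l\log n\sum_iE\|V_i^l-V_i^{l-1}\|^2.\tag{A.5}$$

For $l=0$ the sum on the right is $\sum_i\|EV_i\|^2$. For $l\ge1$, $V_i^{l-1}$ is the average of $V_i^l$ over the errors in $F_{l-1}(i)$. Since $V_i^l$ inherits (S), Lemma 2 gives

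$$E\|V_i^l-V_i^{l-1}\|^2\le C\log n\sum_{j\in F_{l-1}(i),\ j\ne i}w_{ij}^2.$$

Now draw $\pi$ uniformly, independently of the errors. A given $j\ne i$ lies in $F_{l-1}(i)$ with probability at most $2^{1-l}$, and this cancels the factor $2^l$ in (A.5). After averaging over $\pi$, the right side of (A.5) is therefore at most $C\log^2n\sum_{i,j}w_{ij}^2$. Sum over the $L+1$ levels by Minkowski's inequality. $\square$

PROOF OF PROPOSITIONS 1 AND 2. Put

$$T=\frac1n\sum_iV_i^2,\qquad r_n=(nN)^{-1/2}\log^2n=n^{-9/10}\log^2n.$$

By Lemma 1 and (A.3), $EV_i^2\le C\{\beta_i^2+\operatorname{Var}H_i(0)+n^{-2}\}\le C(1+M_i^2)/N$ for every $h$. Using Lemma 2 for the last of the following bounds,

$$ET\le C/N,\qquad\sum_i\|EV_i\|^2\le Cn/N,\qquad\sum_iE\|V_i\|^2\le C(n/N)\log n.\tag{A.6}$$

By (S), $\|T-T^{(j)}\|\le Cn^{-1}\sum_iw_{ij}(\|V_i\|+\|V_i^{(j)}\|)$. The row and column sums of $(w_{ij})$ are $O(\log n)$, so Lemma 2 and the Cauchy–Schwarz inequality give

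$$E\|T-ET\|^2\le Cn^{-2}\log^3n\sum_iE\|V_i\|^2\le Cr_n^2.$$

By (S) again, $T=ET+O_p(r_n)$ uniformly on all of $I_n$. Lemma 1 and the triangle inequality show that $|ASE^{1/2}-T^{1/2}|\le C/N$ on $\Omega$, and that $|MASE^{1/2}-(ET)^{1/2}|\le C/N$. Thus $T$, $ET$, $ASE$ and $MASE$ are all $O_p(1/N)$ and agree to within $O_p(r_n)$, uniformly in $h$. This proves Proposition 2.

By (B5) and Fubini's theorem,

$$R(v):=E\{\rho(\varepsilon-v)-\rho(\varepsilon)\}=-\int_0^vE\psi(\varepsilon-s)\,ds=\frac b2v^2+o(v^2)\qquad(v\to0).$$

Let $g(x,v)=\rho(x-v)-\rho(x)-R(v)$. It satisfies the conditions of Lemma 3 with $\Gamma=G+EG(\varepsilon)$. On $\Omega$, replacing $U_i$ by $V_i$ changes $RCRVD=n^{-1}\sum_i\rho(\varepsilon_i-U_i)$ by at most $Cn^{-2}\sum_iG(\varepsilon_i)$. Therefore

$$RCRVD(h)-\frac1n\sum_i\rho(\varepsilon_i)=\frac1n\sum_iR(V_i)+\frac1n\sum_ig(\varepsilon_i,V_i)+O_p(1/n).$$

The first term on the right is $\{b/2+o(1)\}T$, because $|V_i|\le\delta\to0$. The second is $O_p(r_n)$ uniformly on the grid, by Lemma 3 and (A.6), and rounding $h$ changes it by $O_p(1/n)$. Since $T=MASE+O_p(r_n)$ and $r_n=o(1/N)$, this is (2). $\square$

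PROOF OF PROPOSITION 3. The task is to verify the classical expansion (compare [7])

$$MASE(h)=\frac{E\tilde\psi(\varepsilon)^2\int K^2}{a^2nh}+\frac{h^4\mu_2^2}4\int(m'')^2+o(1/N).\tag{A.7}$$

Let $Z_i(t)=H_i(t)-EH_i(t)$. On $\Omega$, (A.3) gives

$$0=H_i(U_i)=H_i(0)+\{a+o(1)\}U_i+\{Z_i(U_i)-Z_i(0)\}.$$

The last term is bounded by $\int_{-\delta}^\delta|Z_i'|$, whose $L^2$ norm is at most $C\delta N^{-1/2}$ by (B6). Off $\Omega$, both $V_i$ and $H_i(0)$ are bounded. Lemma 1 and (A.6) now give $n^{-1}\sum_iE\{aV_i+H_i(0)\}^2=o(1/N)$, and so

$$a^2MASE(h)=\frac1n\sum_i\{\operatorname{Var}H_i(0)+\beta_i^2\}+o(1/N).$$

The Riemann sums behind (A.1) also give

$$\sum_j\alpha_{ij}^2=\frac{\int K^2+o(1)}{nh},\qquad\sum_{j:\,u_{ij}>r}\alpha_{ij}u_{ij}^2=o(h^2)\quad\text{for fixed }r>0.$$

As $\tilde\psi$ is bounded and continuous, $\operatorname{Var}\tilde\psi(\varepsilon+s)\to E\tilde\psi(\varepsilon)^2$ when $s\to0$. The variances therefore produce the first term of (A.7).

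The secant slopes of $\lambda$ are locally bounded and tend to $a$ at the origin. Hence, by (A.2),

$$\beta_i=\frac a2\sum_j\alpha_{ij}D_{ij}+o(h^2)M_i.$$

If $m''$ is continuous, then $h^{-2}\sum_j\alpha_{ij}D_{ij}=\mu_2m''(x_i)+o(1)$, and the root mean square of this quantity over $i$ tends to $\mu_2\{\int(m'')^2\}^{1/2}$. By (A.2), that root mean square is a seminorm in $m$ bounded by $C\{\int(m'')^2\}^{1/2}$. Approximation by Fourier partial sums thus extends the limit to every $m$ satisfying (B3). This proves (A.7).

Set $h=tn^{-1/5}$. By (A.7) and Propositions 1 and 2, the three functions

$$N\,MASE,\qquad N\,ASE,\qquad\frac{2N}b\Big\{RCRVD-\frac1n\sum_i\rho(\varepsilon_i)\Big\}$$

converge in probability, uniformly in $t\in[\zeta_1,\zeta_2]$, to the same continuous function of $t$. Its unique minimizer is $k$, so their approximate minimizers converge in probability to $k$. $\square$
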